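# Inverse problem for Ising connection matrix with unlabelled spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We restore the interaction constants of an Ising connection matrix on a periodic $d$-dimensional lattice when it is not known which eigenvalue belongs to which wave vector. For arbitrary real constants of range $R$ on a hypercube lattice of side $L$, we prove that any collection of more than $C_dR^{d+1}L^{d-1}$ eigenvalues fixes the constants up to a linear change of lattice coordinates and a sign gauge. The whole spectrum therefore suffices when $L>C_dR^{d+1}$, and the exponent $d+1$ is optimal. On a ring of any odd length, $4R^2+1$ eigenvalues suffice. For large connected systems the spectrum also determines the partition function. Finally, we classify all isospectral pairs under arbitrary periodic boundary conditions with long periods.

## 1. Introduction

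In paper [1], Litinskii and Kryzhanovsky inverted their formulas [2] for the eigenvalues of Ising connection matrices on periodic hypercube lattices. Their solution is a discrete Fourier transform, so it requires all the eigenvalues, each labelled by its wave vector. A spectrum, however, is only a list of numbers. On a ring of $2l+1$ spins, the $l$ free eigenvalues can be labelled in $l!$ ways, and if they are distinct, each way gives a different interaction.

Here we discard the labels and assume only that the interaction has finite range. We ask two questions. First, how large must the lattice be for the spectrum to determine the constants? Second, how much of the spectrum is needed? Section 2 answers both for a ring and introduces the tools. Section 3 treats all dimensions and contains the main result, Theorem 2. Section 4 deals with arbitrary periodic boundary conditions. In Section 5 we turn to the partition function and the limits of the results.

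The unlabelled problem has been studied mainly for graphs, that is, for constants equal to 0 or 1. Circulant graphs of prime order are determined among circulants by their spectra [3], and so are certain classes of composite order [4]. Mednykh, Mednykh and Sokolova [5] proved that the spectrum distinguishes rectangular tori with nearest-neighbor bonds, and noted that the problem for general discrete tori is unsolved. In infinite volume the data reduce to the density of states, which determines most one-dimensional random walks [6] but fails to do so in high dimensions [7]. The uniqueness theorem of unlabelled sensing [8] concerns generic measurements rather than Fourier ones.

We do not assume that the constants are rational or generic, or that $L$ is prime. Our starting idea, that a field automorphism can act on roots of unity as a power map, is due to Ihara, Serre and Tate [9] and was developed by Beukers and Smyth [10]. From it we build a direct argument with explicit constants. Martínez's bound on torsion cosets [11] gives a second route, with much larger constants, which we use to obtain uniformity for even $L$.

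## 2. One-dimensional Ising model

**1)** An *interaction of range $R$* is a nonzero real function $w$ on $\mathbb Z$ with $w(0)=0$, $w(-k)=w(k)$, and $w(k)=0$ for $|k|>R$. On a ring of $L>2R$ spins, the connection matrix and its eigenvalues are

$$A_{uv}=\sum_{k\equiv v-u\ (\mathrm{mod}\ L)}w(k),\qquad f(x)=\sum_k w(k)x^k,\quad x\in\mu_L, \tag{1}$$

where $\mu_L$ is the set of $L$-th roots of unity. Throughout, $\tilde w$ is a second interaction of range $R$, with matrix $\tilde{\mathbf A}$ and Laurent polynomial $g$.

We count common eigenvalues with multiplicity. Thus $n$ common eigenvalues give $n$ *matched pairs* $(x,y)$ with $f(x)=g(y)$, in which all the $x$ are distinct and all the $y$ are distinct.

One ambiguity is unavoidable. Stretching every bond by a factor coprime to $L$ only permutes the eigenvalues.

**2)** From one equality $f(x)=g(y)$ we can produce infinitely many. The construction also works in $d$ dimensions, with $x^k=x_1^{k_1}\cdots x_d^{k_d}$ and $x^q=(x_1^q,\dots,x_d^q)$.

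Let $q$ be the least prime not dividing $L$. Let $\Omega_0$ be the field generated over $\mathbb Q$ by a maximal algebraically independent subset of the numbers $w(k),\tilde w(k)$, and let $\Omega$ be its algebraic closure in $\mathbb C$. Cyclotomic polynomials remain irreducible over $\Omega_0$. Hence $\Omega$ has an automorphism $\sigma$ that fixes $\Omega_0$ and raises each $L$-th root of unity to the power $q$. Every element of $\Omega$ is algebraic over $\Omega_0$, so it has a finite orbit under $\sigma$.

Write $h^\sigma$ for the result of applying $\sigma$ to the coefficients of $h$, and put

$$(\tau h)(x)=h^\sigma(x^q),\qquad f_i=\tau^if,\qquad g_i=\tau^ig .$$

At $L$-th roots of unity, $\sigma(h(x))=(\tau h)(x)$. At such points, therefore,

$$f(x)=g(y)\quad\Longrightarrow\quad f_i(x)=g_i(y)\ \text{ for all } i\ge0. \tag{2}$$

**3)** The next lemma turns these equalities at a single point into an identity. We state it for $r$ variables, as needed in Section 3.

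**Lemma 1.** Let $F,G$ be formal power series over $\Omega$ in $t=(t_1,\dots,t_r)$. Put $F_i(t)=F^{\sigma^i}(q^it)$ and $G_i(t)=G^{\sigma^i}(q^it)$. Suppose that:

- (a) $F_i(0)=G_i(0)$ for $0\le i\le r$;
- (b) the Jacobian matrices of $(F_0,\dots,F_{r-1})$ and $(G_0,\dots,G_{r-1})$ are invertible at $0$;
- (c) a polynomial $P(z_0,\dots,z_r)$ satisfies $P(F_0,\dots,F_r)=P(G_0,\dots,G_r)=0$, and $\partial P/\partial z_r\ne0$ at $(F_0(0),\dots,F_r(0))$.

Then $F(t)=G(Bt)$ for an invertible matrix $B$.

*Proof.* By (a) and (b), there is a unique formal map $\varphi$ over $\Omega$ with $\varphi(0)=0$ and

$$G_i(\varphi(t))=F_i(t),\qquad 0\le i\le r-1. \tag{3}$$

Its linear part is invertible. Both $G_r(\varphi(t))$ and $F_r(t)$ solve the equation $P(F_0,\dots,F_{r-1},Z)=0$. They have the same constant term, which is a simple root by (c), so they coincide. Thus (3) also holds for $i=r$.

Apply $\sigma$ to the coefficients in (3) and replace $t$ by $qt$. With $\psi(t)=q^{-1}\varphi^\sigma(qt)$, this gives $G_i(\psi(t))=F_i(t)$ for $1\le i\le r$. The map $\varphi$ solves the same $r$ equations. The Jacobian matrix of $(G_1,\dots,G_r)$ at $0$ is invertible, since it is $q$ times the $\sigma$-image of that of $(G_0,\dots,G_{r-1})$. Hence $\psi=\varphi$.

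Each coefficient $c$ of degree $n$ in $\varphi$ thus satisfies $c=q^{n-1}\sigma(c)$. Choose $e\ge1$ with $\sigma^e(c)=c$. Then $c=q^{(n-1)e}c$, so $c=0$ for $n\ge2$. Therefore $\varphi$ is linear. ∎

**4)** Let $L$ be odd, as in [1], so that $q=2$. Suppose there are more than $4R^2$ matched pairs.

The algebraic relations between $f_0$ and $f_1$ are the multiples of one irreducible polynomial $P(z_0,z_1)$. It involves $z_1$, because $f_0$ is not constant. Give $z_0$ weight 1 and $z_1$ weight 2, and let $D$ be the weighted degree of $P$. Modulo $P$, the polynomials of weight at most $n$ form a space of dimension $Dn/2+O(1)$. Substituting $f_0,f_1$ embeds this space in the span of $x^k+x^{-k}$, $0\le k\le nR$. Hence $D\le2R$.

The Laurent polynomial $P(g_0,g_1)$ has exponents between $-2R^2$ and $2R^2$. By (2), it vanishes at more than $4R^2$ points, so it is identically zero.

The nonzero Laurent polynomials $x\,df/dx$, $y\,dg/dy$ and $(\partial P/\partial z_1)(f_0,f_1)$ have at most $2R$, $2R$ and $2(D-2)R$ zeros. The total is at most $4R^2$, so some matched pair $(x,y)$ avoids them all. For this pair put $F(t)=f(xe^t)$ and $G(t)=g(ye^t)$. Then $F_i(t)=f_i(xe^t)$ and $G_i(t)=g_i(ye^t)$, and Lemma 1 gives

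$$\sum_k w(k)x^ke^{kt}=\sum_{m}\tilde w(m)y^{m}e^{Bmt}.$$

Distinct exponentials are linearly independent. So $m\mapsto k=Bm$ maps the support of $\tilde w$ onto that of $w$, and $w(k)x^k=\tilde w(m)y^m$. The ratio $\tilde w(m)/w(k)$ is a real root of unity of odd order, so it equals 1. We have proved the following.

**Theorem 1.** Let $L$ be odd, and let $a,\tilde a$ be the greatest common divisors of the supports of $w,\tilde w$. If $\mathbf A$ and $\tilde{\mathbf A}$ have more than $4R^2$ common eigenvalues, then $w(an)=\tilde w(\tilde an)$ for all integers $n$. In particular, $w=\tilde w$ if both nearest-neighbor constants are nonzero.

The bound is asymptotically within a factor of 2 of the best possible. Take $R\ge2$ and $L=R^2+(R-1)^2$. Let the only nonzero constants be

$$w(\pm R)=\tilde w(\pm(R-1))=1,\qquad w(\pm(R-1))=\tilde w(\pm R)=2 .$$

Multiplication by $(R-1)R^{-1}$ modulo $L$ sends $R$ to $R-1$ and $R-1$ to $-R$. Hence all $2R^2-2R+1$ eigenvalues are common, although $a=\tilde a=1$ and $w\neq\tilde w$.

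## 3. Multidimensional Ising model

**1)** Now $k\in\mathbb Z^d$ and $|k|=\max_j|k_j|$. The definitions of Section 2 carry over, with $x\in\mu_L^d$ in (1). The only symmetry required is $w(-k)=w(k)$, so both the isotropic and the anisotropic interactions of [1] are included.

Let $\Lambda$ and $\tilde\Lambda$ be the lattices generated by the supports of $w$ and $\tilde w$. An *equivalence* $(T,\chi)$ consists of an isomorphism $T:\Lambda\to\tilde\Lambda$ and a homomorphism $\chi:\Lambda\to\{\pm1\}$ such that

$$\tilde w(Tk)=\chi(k)\,w(k),\qquad k\in\Lambda. \tag{4}$$

Here $T$ changes the lattice coordinates, and $\chi$ is a sign gauge, which flips the spins of a sublattice.

We call a pair $(x,y)$ *explained* if some equivalence satisfies $x^k=\chi(k)y^{Tk}$ for all $k\in\Lambda$. For $x,y\in\mu_L^d$, it is enough to find an isomorphism $T$ with

$$\tilde w(Tk)\,y^{Tk}=w(k)\,x^k,\qquad k\in\Lambda. \tag{5}$$

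Indeed, the character $\chi(k)=x^ky^{-Tk}$ is then real on the support of $w$. It therefore takes the values $\pm1$ on all of $\Lambda$. It also satisfies $\chi^L=1$.

For a Laurent polynomial $h$, let $\|h\|$ be the largest $|k|$ among its exponents. The key step is that every unexplained coincidence lies on a hypersurface of controlled degree.

**Proposition 1.** For every $L$ there are nonzero Laurent polynomials $h,\tilde h$ with $\|h\|+\|\tilde h\|\le H$ such that every pair $x,y\in\mu_L^d$ with $f(x)=g(y)$ and $h(x)\tilde h(y)\ne0$ is explained. One may take

$$H=2^{d-1}d!\,q^{d(d+1)/2}R^{d+1}+(q^d-2)R, \tag{6}$$

or, alternatively, $H=c_dR^{d+1}$ with $c_d$ depending only on $d$.

We prove the first version in subsection 2) and the second in subsection 3).

**2)** Let $r$ be the rank of $\Lambda$. By symmetry, we may assume that the rank of $\tilde\Lambda$ is at least $r$.

*Step 1. The polynomials $f_0,\dots,f_{r-1}$ are algebraically independent.*

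Put $\nabla=(x_1\partial_1,\dots,x_d\partial_d)$. The map $\tau$ extends to the field $\Omega(x)$ of rational functions, and $\nabla\tau=q\,\tau\nabla$. Let $s$ be the least index for which $\nabla f_s$ lies in the $\Omega(x)$-span $U$ of $\nabla f_0,\dots,\nabla f_{s-1}$. Then $\dim U=s$ and $\tau U\subset U$.

The reduced row echelon basis of $U$ is unique, and $\tau$ maps it to another such basis. So every entry $c$ of this basis satisfies $\tau c=c$. But $\tau$ multiplies the degree of a rational function in each variable by $q$, so $c$ is constant.

Thus $U$ has a basis of constant vectors. It contains $\nabla f=\sum_k w(k)x^k\,k$, and hence every $k$ in the support of $w$. It follows that $s\ge r$.

Consequently, the matrix with rows $\nabla f_0,\dots,\nabla f_{r-1}$ has a nonzero $r\times r$ minor $J$. This proves the independence, and

$$\|J\|\le(1+q+\dots+q^{r-1})R\le(q^r-1)R .$$

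The same argument applies to $g$.

*Step 2. The polynomials $f_0,\dots,f_r$ satisfy a relation of small degree.*

All the $f_i$ have exponents in $\Lambda$, so by Step 1 they generate a ring of transcendence degree exactly $r$. The relations among $f_0,\dots,f_r$ therefore form a prime ideal of height one. It is generated by an irreducible polynomial $P(z_0,\dots,z_r)$, which involves $z_r$.

We bound its degree by a dimension count of Perron type. Give $z_i$ the weight $q^i$, and let $D$ be the weighted degree of $P$. Monomials of weight exactly $n$ correspond to nonnegative integer solutions of $qa_1+\dots+q^ra_r\le n$. So, modulo $P$, the polynomials of weight at most $n$ form a space of dimension

$$(1+o(1))\,\frac{D\,n^r}{r!\,q^{r(r+1)/2}} .$$

Substituting the $f_i$ embeds this space in the span of $x^k+x^{-k}$ with $k\in\Lambda$ and $|k|\le nR$. Some projection onto $r$ coordinates is injective on $\Lambda$, so this span has dimension at most $\big((2nR+1)^r+1\big)/2$. Letting $n\to\infty$, we obtain

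$$D\le2^{r-1}r!\,q^{r(r+1)/2}R^r. \tag{7}$$

*Step 3. The choice of $h$ and $\tilde h$.*

Suppose first that $P(g_0,\dots,g_r)$ is not identically zero. Take it as $\tilde h$, and take $h=1$. Then $\|\tilde h\|\le DR\le H$. By (2), $f(x)=g(y)$ forces $\tilde h(y)=0$, so the proposition holds.

Otherwise $g_0,\dots,g_r$ are algebraically dependent, and by Step 1 the lattice $\tilde\Lambda$ also has rank $r$. Let $\tilde J$ be the minor from Step 1 for $g$, and put

$$h=J\cdot\frac{\partial P}{\partial z_r}(f_0,\dots,f_r),\qquad \tilde h=\tilde J .$$

Here $h\neq0$, because $P$ does not divide $\partial P/\partial z_r$. By (7),

$$\|h\|+\|\tilde h\|\le2(q^r-1)R+(D-q^r)R\le H .$$

Now let $f(x)=g(y)$ and $h(x)\tilde h(y)\ne0$. Choose bases of $\Lambda$ and $\tilde\Lambda$, and write $\bar k\in\mathbb Z^r$ for the coordinates of a vector $k$. Put

$$F(t)=\sum_kw(k)x^ke^{\bar k\cdot t},\qquad G(t)=\sum_m\tilde w(m)y^me^{\bar m\cdot t}.$$

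Replacing each monomial with exponent $k\in\Lambda$ by $x^ke^{\bar k\cdot t}$ is a ring homomorphism that sends $f_i$ to $F_i$. The same holds for $g_i$ and $G_i$.

Condition (a) of Lemma 1 is (2). The gradient of $F_i$ at $0$ is $\nabla f_i(x)$ written in the chosen basis, so (b) follows from $J(x)\tilde J(y)\neq0$. Condition (c) follows from the two relations and $h(x)\ne0$. Hence $F(t)=G(Bt)$.

By the independence of exponentials, the transpose of $B$ maps the support of $\tilde w$ onto that of $w$ and matches the coefficients. The supports generate the lattices, so its inverse is an isomorphism $T$ satisfying (5). This proves the version (6).

**3)** For odd $L$ we have $q=2$, so (6) is already of order $R^{d+1}$. To remove $q$ in general, we use two published results. A *torsion coset* is a translate of a subtorus by a point of finite order.

- (Martínez [11, Theorem 1.3].) Let $V\subset(\mathbb C^*)^n$ be defined by polynomials of degree at most $\delta$. Its maximal torsion cosets of dimension $j$ have total degree at most $c\,\delta^{n-j}$, where $c\ge1$ depends only on $n$.
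- (Chardin [12].) Vanishing on an irreducible variety of dimension $j$ and degree $\Delta$ imposes at most $\Delta\binom{\nu+j}{j}$ linear conditions on polynomials of degree at most $\nu$.

Take $V=\{f(x)=g(y)\}$, with $n=2d$ and $\delta=3dR$. Consider the maximal torsion cosets that do not project onto the whole $x$-torus. Projection does not increase degree. So, for $\nu\ge\delta$, vanishing on all their projections imposes at most

$$\sum_{j=0}^{2d-1}c\,\delta^{2d-j}(\nu+1)^{\min(j,\,d-1)}\le2dc\,\delta^{d+1}(\nu+1)^{d-1}$$

conditions. For $\nu=\lceil2d\,d!\,c\,\delta^{d+1}\rceil$, this is less than $(\nu+1)^d/d!\le\binom{\nu+d}{d}$. Hence some nonzero polynomial $h(x)$ of degree at most $\nu$ vanishes on all these projections. Define $\tilde h(y)$ in the same way.

A torsion point $(x,y)\in V$ with $h(x)\tilde h(y)\ne0$ then lies on a coset $(x,y)\mathcal T\subset V$ whose subtorus $\mathcal T$ projects onto both factors. The two projections give injective homomorphisms $\iota,\tilde\iota$ from $\mathbb Z^d$ to the character group of $\mathcal T$. On $\mathcal T$ we have

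$$\sum_kw(k)x^k\iota(k)=\sum_m\tilde w(m)y^m\tilde\iota(m).$$

Characters are linearly independent, so (5) holds with $T=\tilde\iota^{-1}\iota$ on $\Lambda$. We may thus take $H=2\nu$, which completes the proof of Proposition 1. ∎

**4)** We now solve the inverse problem. Fix either value of $H$, and put $K=2dH$.

By the Schwartz–Zippel lemma [13], a nonzero Laurent polynomial $h$ has at most $2d\|h\|m^{d-1}$ zeros in a product of $d$ sets of at most $m$ nonzero numbers each. Suppose the $x$ of the matched pairs lie in one such product, and the $y$ in another. Proposition 1 then gives

$$\#\{\text{unexplained matched pairs}\}\le Km^{d-1}. \tag{8}$$

We can always take $m=L$. A single explained pair supplies an equivalence with $\chi^L=1$.

Conversely, suppose such an equivalence exists and both systems are *connected*, that is, $\Lambda+L\mathbb Z^d=\tilde\Lambda+L\mathbb Z^d=\mathbb Z^d$. The map $\Lambda/L\Lambda\to(\mathbb Z/L)^d$ is onto, and its source has at most $L^d$ elements, so it is an isomorphism. The same is true for $\tilde\Lambda$. Therefore $T$ induces an automorphism of $(\mathbb Z/L)^d$, and $\chi$ induces a character. By (1) and (4),

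$$\tilde A_{Tu,\,Tv}=\chi(u)\chi(v)A_{uv}. \tag{9}$$

This gives our main result.

**Theorem 2.** Let $w,\tilde w$ be real interactions of range $R$ on the $d$-dimensional hypercube lattice of side $L$.

1. If $\mathbf A$ and $\tilde{\mathbf A}$ have more than $KL^{d-1}$ common eigenvalues, then (4) holds for some equivalence with $\chi^L=1$. For odd $L$ this means $\tilde w(Tk)=w(k)$.
2. If $L>K$ and both systems are connected, then $\mathbf A$ and $\tilde{\mathbf A}$ are isospectral if and only if such an equivalence exists. In that case they differ by the renumbering of spins and the sign gauge (9).

One may take $K=2dc_dR^{d+1}$ for all $L$. For odd $L$ and $d=1,2,3$, one may take respectively

$$K=4R^2,\qquad K=128R^3+8R,\qquad K=9216R^4+36R .$$

Often no ambiguity remains. Let $e_1,\dots,e_d$ be the unit vectors, and suppose that in both interactions each $|w(e_j)|$ exceeds the absolute values of all constants beyond the nearest neighbors. Then $T$ permutes the vectors $\pm e_j$. For odd $L$, the anisotropic interactions of [1] are then restored up to the order of the axes, and the isotropic ones exactly.

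**5)** The exponent $d+1$ cannot be lowered. Take $R\ge2$ and $L=R^{d+1}+1$. With $e_{d+1}=0$ and $1\le i\le d$, put

$$k_0=e_1,\quad k_i=Re_i-e_{i+1},\qquad \tilde k_0=Re_1,\quad \tilde k_i=Re_{d+2-i}-e_{d+1-i}.$$

Let the only nonzero constants be $w(\pm k_i)=\tilde w(\pm\tilde k_i)=i+1$ for $0\le i\le d$. Telescoping gives

$$\sum_{i=1}^dR^{d-i}k_i=R^dk_0,\qquad \sum_{i=1}^dR^{d-i}\tilde k_i=-e_1\equiv R^d\tilde k_0\pmod L. \tag{10}$$

Both $k_0,\dots,k_{d-1}$ and $\tilde k_1,\dots,\tilde k_d$ are bases of $\mathbb Z^d$, so both systems are connected. By (10), the linear map sending $k_i$ to $\tilde k_i$ for $i<d$ also sends $k_d$ to $\tilde k_d$ modulo $L$. It is thus an automorphism of $(\mathbb Z/L)^d$ that carries $\mathbf A$ into $\tilde{\mathbf A}$, and the spectra coincide.

An equivalence, however, would have $Tk_i=\pm\tilde k_i$. Applying $T$ to the first relation in (10) and comparing first coordinates would give $R^{d+1}=\pm1$, which is false. So Theorem 2 fails for any $K\le R^{d+1}$.

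The factor $L^{d-1}$ is also necessary. For $d\ge2$, add to $f$ a large multiple of $(x_1+x_1^{-1}-2)(x_2+x_2^{-1})$. This preserves the $L^{d-1}$ eigenvalues with $x_1=1$. It changes $\sum_kw(k)^2$, so the new interaction is not equivalent to the old one.

**6)** For ferromagnets, a number of eigenvalues independent of $L$ is enough. Suppose that $w\ge0$ and $w(e_j)\ge\kappa W$ for all $j$, where $W=\sum_kw(k)$ and $\kappa>0$. For $x_j=e^{\mathrm i\theta_j}$ with $|\theta|\le\pi$,

$$\frac{4\kappa}{\pi^2}\,W|\theta|^2\le W-f(x)=\sum_kw(k)(1-\cos k\cdot\theta)\le\frac{d^2R^2}{2}\,W|\theta|^2 .$$

Let $p=2s+1\le L$, and put $b=\pi dR/\sqrt{8\kappa}$, so that $b\ge1$. There are $p^d$ wave vectors with $|\theta|\le2\pi s/L$. Comparing the two bounds shows that the $p^d$ largest eigenvalues all have $|\theta|\le2\pi bs/L$. If $\tilde w$ satisfies the same assumptions, then (8) applies to these eigenvalues with $m\le bp$. Positivity forces $\chi=1$, and we obtain the following.

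**Theorem 3.** Let $w,\tilde w$ be such ferromagnetic interactions, and let $p$ be odd with $Kb^{d-1}<p\le L$. If the $p^d$ largest eigenvalues of $\mathbf A$ and $\tilde{\mathbf A}$ coincide, then $\tilde w(Tk)=w(k)$ for some $T\in GL_d(\mathbb Z)$.

## 4. Ising model with arbitrary periodic boundary conditions

**1)** Let the spins occupy $\mathbb Z^d/M$, where the period lattice $M$ has index $N$. This covers rectangular and helical boundary conditions. The congruence in (1) is now taken modulo $M$, and the eigenvalues are the values of $f$ on

$$X=\{x:\ x^k=1\text{ for all }k\in M\}\subset\mu_N^d .$$

The second system may have a different period lattice $\tilde M$ of the same index, with corresponding set $\tilde X$. We do not assume connectedness.

Let $E(w,\tilde w)$ be the set of equivalences, and put $\gamma=|E(w,w)|$. In an equivalence, $T$ determines $\chi$. The maps $T$ occurring in $E(w,w)$ form a finite subgroup of $GL_r(\mathbb Z)$. Such a group embeds in $GL_r(\mathbb Z/3)$ by Minkowski's lemma, so $\gamma\le3^{d^2}$.

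For $k\in\Lambda$ define the integers

$$a(k)=\sum_{(T,\chi)\in E(w,w)}\chi(k)\,[Tk\in M],\qquad \tilde a(k)=\sum_{(T,\chi)\in E(w,\tilde w)}\chi(k)\,[Tk\in\tilde M],$$

where a bracket equals 1 if the condition holds and 0 otherwise.

Suppose that $a=\tilde a$. Taking $k=0$ gives $|E(w,\tilde w)|=\gamma$. Let $c_n(k)$ be the coefficient of $x^k$ in $f^n$. For any equivalence, the coefficient of $y^{Tk}$ in $g^n$ is $\chi(k)c_n(k)$. Averaging over the equivalences, we find

$$\operatorname{Tr}\mathbf A^n=\frac N\gamma\sum_kc_n(k)a(k),\qquad \operatorname{Tr}\tilde{\mathbf A}^n=\frac N\gamma\sum_kc_n(k)\tilde a(k).$$

Hence the spectra coincide. This is the mechanism of Sunada's construction [14]. We now show that for long periods there is no other.

**2)** Suppose that all nonzero vectors of $M$ and $\tilde M$ have Euclidean length at least $\rho$, where

$$\rho>4d^{3/2}\gamma\,(H+1), \tag{11}$$

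and $H$ is taken from Proposition 1 with $L=N$.

We first count the zeros of $h$ on $X$. Let $Q$ be the open Voronoi cell of $M$. It is convex, has volume $N$, and contains the open ball of radius $\rho/2$. No two of its points are congruent modulo $M$.

Put $\varepsilon=\sqrt d\,(2\|h\|+1)/\rho<1$. Let $S$ be the set of integer points within sup-distance $1/2$ of a point of $(1-\varepsilon)Q$. The unit cubes centered at $S$ cover $(1-\varepsilon)Q$, so $|S|\ge(1-\varepsilon)^dN$.

If a nonzero Laurent polynomial $u$ has exponents in $S$, then $hu$ has exponents in $(1-\varepsilon)Q+\varepsilon\overline Q\subset Q$. These exponents give distinct characters of $X$, so $hu$ is not identically zero on $X$. Thus $u\mapsto hu$ embeds a space of dimension $|S|$ in the space of functions supported on $\{x\in X:h(x)\ne0\}$. Consequently, $h$ vanishes on at most $d\varepsilon N$ points of $X$. The same reasoning applies to $\tilde h$ on $\tilde X$.

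Now let the spectra coincide, so that there are $N$ matched pairs. By Proposition 1 and (11), the fraction of unexplained pairs is at most $2d^{3/2}(H+1)/\rho<1/(2\gamma)$. In particular, $E(w,\tilde w)$ is nonempty. Composition with any of its elements is a bijection from $E(w,w)$ onto $E(w,\tilde w)$. For each explained pair, therefore,

$$\sum_{(T,\chi)\in E(w,w)}\chi(k)\,x^{Tk}=\sum_{(T,\chi)\in E(w,\tilde w)}\chi(k)\,y^{Tk}.$$

Both sides have modulus at most $\gamma$ for every pair. Their averages over all $N$ pairs are $a(k)$ and $\tilde a(k)$. Hence $|a(k)-\tilde a(k)|<1$, and these integers are equal.

**Theorem 4.** Under condition (11), the two systems are isospectral if and only if $a(k)=\tilde a(k)$ for all $k\in\Lambda$. Condition (11) holds whenever $\rho$ exceeds $R^{d+1}$ times a constant depending only on $d$.

**3)** Let $w=\tilde w$ be the nearest-neighbor interaction with equal constants. Then $E(w,w)$ is the group of signed permutations of the coordinates, with $\chi=1$. Consider two tori of equal size whose periods are longer than a constant depending only on $d$. By Theorem 4, they are isospectral exactly when every orbit of this group meets $M$ and $\tilde M$ in equally many points. For such tori, this solves the problem noted in [5].

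## 5. Discussion and conclusions

The formulas of [1] require the complete labelled spectrum. For an interaction of range $R$, the labels become unnecessary once $L$ exceeds a constant times $R^{d+1}$. A fraction of order $R^{d+1}/L$ of the eigenvalues then carries all the information, and there are no exceptional values of the constants.

For fixed $d$ and $R$, the reconstruction takes polynomially many arithmetic operations. There are $n=((2R+1)^d-1)/2$ unknown constants, and we can choose $n$ wave vectors at which the values of $f$ determine them. We assign eigenvalues to these vectors in at most $L^{dn}$ ways and solve each linear system. We then keep the solutions whose spectra match the data. This also decides whether a given list is a spectrum at all. For $L>K$, Theorem 2 shows that all the surviving solutions are equivalent.

The authors of [1] asked whether the eigenvalues can help in calculating the partition function

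$$Z=\sum_{\mathbf s}e^{\beta(\mathbf A\mathbf s,\mathbf s)}.$$

They observed that from the fourth order in $\beta$ its expansion contains terms other than the traces $\operatorname{Tr}\mathbf A^n$. The transformation (9), however, only permutes the spin configurations. Hence, among connected systems of range $R$ with $L>K$, the spectrum determines $Z$ at every temperature. For odd $L$ no spins are flipped, so this remains true in a uniform magnetic field.

Our results have three limits. First, they concern exact eigenvalues, and we prove no bound on the sensitivity to noise. Second, the examples showing sharpness are inequivalent interactions whose finite matrices still differ by a renumbering of spins. We do not know whether this weaker kind of uniqueness holds already for $L$ of order $R$. Third, in the narrower class of interactions that are even in each coordinate separately, we have shown the exponent $d+1$ to be optimal only for $d=1$.
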